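\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\llangle}{\langle\hspace{-2.5pt}\langle}
\newcommand{\rrangle}{\rangle\hspace{-2.5pt}\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{The generic injectivity threshold of max filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a compact group $G\leq\operatorname{O}(d)$, a max filter bank records how well an orbit aligns with each of $n$ templates.
Mixon and Qaddura showed that $2d$ generic templates separate the orbits of $G$, and they asked for the exact number.
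We find it for every finite group, and for every compact group outside of one degenerate class.
Apart from two classical exceptions, the answer is $2c-\ell$, where $c$ is the dimension of the orbit space and $\ell$ is the number of independent linear functions that it carries.
\end{abstract}

\section{Introduction}

A signal with an unknown shift, a cloud of unlabeled points, and a wave with an unknown phase are all vectors $x\in V:=\R^d$ that are only meaningful up to a group $G\leq\operatorname{O}(d)$.
To pass such data to a Euclidean algorithm, one needs an injective map from the space $V/G$ of orbits $[x]:=G\cdot x$ into $\R^n$, preferably with $n$ small.
Cahill, Iverson, Mixon and Packer~\cite{CIMP} proposed a construction that applies to any group.

\begin{definition}
Let $G\leq\operatorname{O}(d)$ be closed, and put $\llangle[x],[z]\rrangle:=\max_{g\in G}\langle gx,z\rangle$.
\begin{itemize}
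\item[(a)]
The \textbf{max filter bank} with \textbf{templates} $z_1,\ldots,z_n\in V$ is $[x]\mapsto\{\llangle[x],[z_i]\rrangle\}_{i=1}^n$.
\item[(b)]
The \textbf{generic injectivity threshold} $\tau(G)$ is the least $n$ for which the max filter bank is injective for generic $z_1,\ldots,z_n$.
\end{itemize}
\end{definition}

Throughout, \textit{generic} means outside of a semialgebraic set of smaller dimension.
The noninjective tuples of templates form a semialgebraic set, and so $n<\tau(G)$ means that an open set of tuples fails.
In particular, Gaussian templates then fail with positive probability.

The bound $\tau(G)\leq 2d$ was proved for finite groups in~\cite{CIMP} and for all closed groups by Mixon and Qaddura~\cite{MQ}.
Balan and Tsoukanis~\cite{BT1} improved it to $2d-\dim V^G$ for finite groups, where $V^G$ is the fixed space, and such dimension counts can also be run in the orbit space~\cite{DG,Qaddura}.
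Matching lower bounds appear to be known only in a few special cases.
The threshold is $2d-1$ for $\{\pm\id\}$~\cite{BCE}, it is $d$ for finite reflection groups~\cite{MP}, and it is $3$ for planar rotation groups~\cite{MQ}.
For complex phase retrieval in $\mathbb{C}^m$ it is $4m-4$; the upper bound is from~\cite{CEHV}, and the lower bound was completed only recently by Li~\cite{Li}.
The first problem posed in the discussion of~\cite{MQ} is to determine $\tau(G)$ for every $G$.

Our answer involves two numbers.
Let $\g$ be the Lie algebra of $G$, and put $N_x:=(\g x)^\perp$.
A point $x$ is \textbf{principal} if its stabilizer fixes $N_x$ pointwise.
Generic points are principal.

\begin{definition}
Put $c:=\dim(V/G)$, which equals $\dim N_x$ for principal $x$.
The \textbf{Voronoi cell} of $x$ is the closed convex cone
\[
C_x:=\big\{z\in V:\langle x,z\rangle=\llangle[x],[z]\rrangle\big\}\subseteq N_x.
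\]
Let $\mathcal{A}$ denote the space of $G$-invariant functions $V\to\R$ that are linear on the Voronoi cell of each principal point, and put $\ell:=\dim\mathcal{A}$.
\end{definition}

For example, $\mathcal{A}$ contains $\langle e,\cdot\rangle$ for each $e\in V^G$.
For the group of coordinate permutations, it is spanned by the entries of $\operatorname{sort}(x)$.

Recall that $G$ is \textbf{polar} if some subspace meets every orbit orthogonally.
In this case, $V/G$ is isometric to $\R^c/\Gamma$ for a finite group $\Gamma\leq\operatorname{O}(c)$, the generalized Weyl group; see Section~5 of~\cite{MQ}.
Finite groups are polar with $\Gamma=G$.

\begin{definition}\
\begin{itemize}
\item[(a)]
$G$ is \textbf{exceptional} if it is polar and either $\Gamma=\{\pm\id\}$ with $c\geq2$, or $\Gamma$ is a nontrivial subgroup of $\operatorname{SO}(2)$.
\item[(b)]
$G$ is \textbf{defective} if it is not polar and, for every principal $x$ and every $z\in N_x\cap x^\perp$, the point $x$ is a degenerate critical point of $\langle\cdot,z\rangle$ on $[x]$.
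\end{itemize}
\end{definition}

The Hessian in (b) is $Xx\mapsto-\langle Xx,Xz\rangle$ for $X\in\g$, and so one pair $(x,z)$ with an invertible Hessian certifies that $G$ is not defective.

\begin{theorem}
\label{thm.main}
Suppose $G\leq\operatorname{O}(d)$ is closed.
\begin{itemize}
\item[(a)]
$\tau(G)\leq 2c-\ell$.
\item[(b)]
If $G$ is neither defective nor exceptional, then $\tau(G)=2c-\ell$.
\item[(c)]
If $G$ is exceptional, then $\ell=0$ and $\tau(G)=2c-1$.
\end{itemize}
\end{theorem}

Defective groups cannot be included in (b).
Indeed, complex phase retrieval is defective for $m\geq2$, and it has $2c-\ell=4m-2$.
For finite groups, the answer is complete.

\begin{corollary}
\label{cor.finite}
Suppose $G\leq\operatorname{O}(d)$ is finite.
Let $W$ be the subgroup generated by its reflections, and let $H\leq G$ be the stabilizer of a Weyl chamber of $W$ (so $H=G$ if $W$ is trivial).
Then
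\[
\tau(G)=2d-\dim V^H,
\]
except that $\tau(G)=2d-1$ if $G=\{\pm\id\}$ or $G$ is a nontrivial subgroup of $\operatorname{SO}(2)$.
\end{corollary}

For finite groups, every injective max filter bank is bilipschitz~\cite{BT2}, and so this is also the exact number of generic templates needed for stability.

\begin{example}
The threshold is $2d-1$ for circular shifts of $\R^d$ with $d\geq3$.
It is $(2m-1)r$ for clouds of $m\geq2$ unlabeled points in $\R^r$ with $r\geq2$, and it is $m(m-1)-1$ for loopless weighted graphs on $m\geq4$ unlabeled vertices.
The bound $2d$ of~\cite{CIMP,MQ} is attained by every nonexceptional finite group with no reflections and no nonzero fixed vector.
\end{example}

\begin{example}\
\label{ex.compact}
\begin{itemize}
\item[(a)]
If the identity component of $G$ fixes a nonzero vector $e$, then $G$ is not defective.
Indeed, for generic $x$, take $z=x-te\in x^\perp$; the Hessian is $-\|Xx\|^2$.
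\item[(b)]
Let the circle act on $\mathbb{C}^m$ with nonzero weights $a_1,\ldots,a_m$ whose absolute values are not all equal.
For $z=(t_jx_j)_j$ with $t_j$ real, the Hessian is $-\sum_ja_j^2t_j|x_j|^2$, which can be nonzero when $\sum_jt_j|x_j|^2=0$.
Lemma~\ref{lem.ell}(b) gives $\ell=0$, and so $\tau(G)=4m-2$.
Thus, weighted phase retrieval needs two more templates than ordinary phase retrieval.
\item[(c)]
Let $\operatorname{O}(r)$ or $\operatorname{SO}(r)$ act on $\R^{r\times m}$ with $m\geq r\geq3$.
For $x=[\,I~0\,]$ and $z=[\,\operatorname{diag}(t)~0\,]$, the Hessian is $-\sum_{i<j}(t_i+t_j)X_{ij}^2$, which is nondegenerate for generic $t$ with $\sum_it_i=0$.
Again $\ell=0$, and so $\tau(G)=2rm-r(r-1)$.
\end{itemize}
\end{example}

\subsection{Outline and relevance of results}

\begin{itemize}
\item
In Section~\ref{sec.sufficiency}, we prove Theorem~\ref{thm.main}(a) by refining the dimension counts of~\cite{CIMP,DG,BT1}.

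\item
In Section~\ref{sec.finite}, we reduce lower bounds to a question about bisectors $\{z:\llangle[x],[z]\rrangle=\llangle[y],[z]\rrangle\}$: in how many ways can $(x,y)$ move while its bisector stays fixed to first order?
This reduction is in the spirit of Terracini's lemma~\cite{Terracini}, and Li~\cite{Li} uses the implicit function theorem in the same way.
For finite groups, we answer the question by following the bisector through the walls of a Voronoi cell.

\item
In Section~\ref{sec.compact}, we treat the nonpolar groups, whose orbit spaces are curved and may have no walls.
For nearby $x$ and $y$, the deformations of the bisector are described by rational functions on a hyperplane.
We prove that these functions are linearly independent by studying their poles, which lie on the focal set of an orbit.
\end{itemize}

\section{Sufficiency}
\label{sec.sufficiency}

In this section, we prove Theorem~\ref{thm.main}(a) and compute $\ell$ in the cases used above.
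We abbreviate $k(x,z):=\llangle[x],[z]\rrangle$, and $\partial_u$ denotes the derivative along $u$ in the first argument.
See~\cite{BCR} for semialgebraic geometry and~\cite{AB} for the basic theory of principal orbits.

\begin{proposition}[Section~2 of~\cite{MQ}]
\label{prop.known}
The map $k$ is continuous and semialgebraic.
The function $k(\cdot,z)$ is differentiable at generic $x$, where its gradient is the unique point of $[z]\cap C_x$.
If $[x]\neq[y]$, then $\{z:k(x,z)=k(y,z)\}$ has dimension at most $d-1$.
\end{proposition}

Let $x$ be principal.
We say $z$ is \textbf{regular} for $x$ if $\langle\cdot,z\rangle$ has a unique maximizer $gx$ on $[x]$ and this maximizer is nondegenerate.
In this case, $k$ is analytic near $(x,z)$ and $\partial_uk(x,z)=\langle gu,z\rangle$ for $u\in N_x$.
The cell $C_x$ meets every orbit, and its interior (always relative to $N_x$) contains $x$.
Each interior point has the form $z+tx$ with $z\in C_x$ and $t>0$, and so it is principal and regular for $x$.
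For $f\in\mathcal{A}$, let $a_f(x)\in N_x$ be the vector that represents $f$ on $C_x$.

\begin{proof}[Proof of Theorem~\ref{thm.main}(a)]
For a finite set $q\subseteq V$, consider $E_q(x,y):=\{k(x,z)-k(y,z)\}_{z\in q}$.
By Proposition~\ref{prop.known}, at a generic $x$, the derivative of $k(\cdot,z)$ along $a_f(x)$ is $f(z)$.
Hence, at a generic pair, the differential of $E_q$ kills both $\g x\times\g y$ and $\{(a_f(x),a_f(y)):f\in\mathcal{A}\}$, and so it has rank at most $2c-\ell$.
Since $E_q$ is continuous and closures preserve dimension, its entire image has dimension at most $2c-\ell$.

Take $n\geq2c-\ell$, and suppose an open set $U\subseteq V^n$ of tuples fails.
After shrinking $U$, we may select colliding points $x(\mathbf{z})$ and $y(\mathbf{z})$ in different orbits that depend continuously and semialgebraically on $\mathbf{z}\in U$.
For $(\mathbf{z},t)\in U\times(0,\infty)$, define the function
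\[
\theta(\mathbf{z},t):=k(tx(\mathbf{z}),\cdot)-k(ty(\mathbf{z}),\cdot).
\]
If $\theta(\mathbf{z},t)$ is prescribed, then each $z_i$ lies in its zero set, and $t$ is determined by $\mathbf{z}$.
By Proposition~\ref{prop.known}, every fiber of $\theta$ therefore has dimension at most $n(d-1)$.

Now select $q$ so that the image of $(\mathbf{z},t)\mapsto\theta(\mathbf{z},t)|_q$ has the largest possible dimension $\rho$.
Then $\rho\leq2c-\ell\leq n$.
In suitable coordinates on some open box, this map depends only on the first $\rho$ coordinates and has rank $\rho$.
By maximality, for each $z\in V$, the function $\theta(\cdot)(z)$ generically has derivative zero in the remaining coordinates.
Being continuous and semialgebraic, it does not depend on them.
Thus, $\theta$ has a fiber of dimension at least $nd+1-\rho>n(d-1)$, a contradiction.
\end{proof}

\begin{lemma}\
\label{lem.ell}
\begin{itemize}
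\item[(a)]
In the setting of Corollary~\ref{cor.finite}, $\ell=\dim V^H$.
\item[(b)]
Suppose $c\geq2$ and, for generic $x$, every $a\in N_x$ with $\g a\subseteq\g x$ is a multiple of $x$. Then $\ell=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), recall that $G=W\rtimes H$.
The principal points of a chamber form a connected set, since their complement in the open chamber has codimension at least $2$.
Thus, each $f\in\mathcal{A}$ is linear on the chamber, where it is represented by a member of $V^H$.
Conversely, each member of $V^H$ defines such an $f$, since every Voronoi cell of a principal point lies in one closed chamber.

For (b), note that $a_f$ is the gradient of $f$ at principal points.
For $z\in N_x$ near $x$, the projection of $a_f(z)$ onto $N_x$ is $a_f(x)$, and vice versa.
Comparing norms gives $a_f(z)=a_f(x)$.
Then $a_f(x)\perp\g z$ for all such $z$, i.e., $\g a_f(x)\subseteq\g x$.
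It follows that $a_f(x)$ is a multiple of both $x$ and a generic $z$, and so it vanishes.
\end{proof}

\section{Necessity for finite groups}
\label{sec.finite}

The first subsection applies to every closed group and will be used again in Section~\ref{sec.compact}.

\subsection{Bisectors and walls}

Given principal points $x$ and $y$ in different orbits, let $B(x,y)$ be the set of $z$ that are regular for both and satisfy $k(x,z)=k(y,z)$.
Define
\[
D(x,y):=\big\{(u,v)\in V/\g x\times V/\g y:\partial_uk(x,z)=\partial_vk(y,z)\text{ for all }z\in B(x,y)\big\}.
\]
By homogeneity, $D(x,y)$ contains $(x,y)$.

\begin{lemma}
\label{lem.criterion}
It holds that $\tau(G)\geq 2c+1-\dim D(x,y)$.
\end{lemma}

\begin{proof}
Put $n:=2c-\dim D(x,y)$.
There are $z_1,\ldots,z_n\in B(x,y)$ for which the equations $k(x,z_i)=k(y,z_i)$ have independent differentials in $(x,y)$.
By the implicit function theorem, these equations have a solution near $(x,y)$ for every nearby tuple of templates.
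\end{proof}

Our goal is thus to find one pair with $\dim D(x,y)\leq\ell+1$.
We fix a generic principal point $p$, put $N:=N_p$, and consider
\begin{equation}
\label{eq.pair}
x:=p+\epsilon w,\qquad y:=p-\epsilon w,\qquad w\in N,\quad 0<\epsilon\ll1.
\end{equation}
We represent members of $D(x,y)$ in $N\times N$, and $w^\perp$ always denotes a hyperplane of $N$.

A \textbf{wall point} is a principal point $z\in C_p$ for which $\langle\cdot,z\rangle$ has exactly two maximizers $p$ and $gp$ on $[p]$, both nondegenerate.
Its \textbf{partner} is $z':=g^{-1}z\in C_p$.
We have $z'\neq z$, since the stabilizer of $z$ fixes $p\in N_z$.
Near $(p,z)$, we may write $k=\max(\kappa^1,\kappa^2)$ with analytic branches $\kappa^1$ and $\kappa^2$ that come from $p$ and $gp$.
The nearby wall points form the hypersurface $\kappa^1(p,\cdot)=\kappa^2(p,\cdot)$ of $N$, which lies in the boundary of $C_p$.

\begin{lemma}\
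\label{lem.walls}
\begin{itemize}
\item[(a)]
Suppose a wall point satisfies $\langle w,z\rangle<0<\langle w,z'\rangle$.
Then for small $\epsilon$, the set $B(x,y)$ contains a hypersurface of $V$ near $z$ on which $k(x,\cdot)=\kappa^2(x,\cdot)$ and $k(y,\cdot)=\kappa^1(y,\cdot)$.
With the opposite signs, the same holds with the branches exchanged.
\item[(b)]
Suppose some hyperplane of $N$ contains the wall points $z_1,\ldots,z_j$ and meets the interior of $C_p$; this always holds if $j\leq c-2$.
Then for an open set of $w$, the hyperplane $w^\perp$ meets the interior of $C_p$, and near each $z_i$ there is a wall point with $\langle w,z\rangle\langle w,z'\rangle<0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), the equation $\kappa^2(x,\cdot)=\kappa^1(y,\cdot)$ defines a hypersurface near $z$, since $gp\neq p$.
We have $\partial_w\kappa^1(p,z)=\langle w,z\rangle$ and $\partial_w\kappa^2(p,z)=\langle w,z'\rangle$.
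On this hypersurface, it follows that $\kappa^1(x,\cdot)<\kappa^1(y,\cdot)=\kappa^2(x,\cdot)$ and $\kappa^2(y,\cdot)<\kappa^2(x,\cdot)=\kappa^1(y,\cdot)$, as desired.

For (b), if $j\leq c-2$, take a hyperplane through $p,z_1,\ldots,z_j$.
A hyperplane that meets the interior of the convex cone $C_p$ is transverse to its boundary at each $z_i$, and this persists for nearby hyperplanes $w^\perp$.
If $z'=-z$ along the wall, then any wall point off $w^\perp$ will do.
Otherwise, $z$ and $z'$ are generically independent.
Counting dimensions in the set of pairs $(z,w)$ then shows that for generic $w$, we have $\langle w,z'\rangle\neq0$ at a generic wall point $z\in w^\perp$.
Moving $z$ along the wall gives $\langle w,z\rangle$ either sign.
\end{proof}

\subsection{Finite and polar groups}

\begin{theorem}
\label{thm.polar}
Theorem~\ref{thm.main}(b) and (c) hold for polar groups.
\end{theorem}

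\begin{proof}
The groups $G$ and $\Gamma$ have the same max filters and Voronoi cells on the subspace that defines $\Gamma$, and so we may assume $G$ is finite and $c=d$.
For exceptional groups, the threshold is known; see~\cite{BCE} and Section~4.2 of~\cite{MQ}.
Suppose $G$ is not exceptional, and take $W$ and $H$ as in Corollary~\ref{cor.finite}, with $p$ in the chosen chamber.

If $w^\perp$ meets the interior of $C_p$, then $B(x,y)$ contains an open subset of $w^\perp$, and so every $(u,v)\in D(x,y)$ satisfies $u-v\in\R w$.
After subtracting a multiple of $(x,y)$, we have $u=v=:a$.
By Lemmas~\ref{lem.ell}(a) and~\ref{lem.criterion}, it suffices to force $a\in V^H$.
If $H$ is trivial, we are done.
Otherwise $d\geq3$, since $H$ contains no reflections and $G$ is not exceptional.

The cells $gC_p$ with $g\in H$ tile the chamber.
Hence, $H$ is generated by its \textit{facet elements}, i.e., the $g\in H$ for which $C_p$ and $gC_p$ share a facet.
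Generic points of these facets are wall points.
A hyperplane through relative interior points of two different facets meets the interior of $C_p$, and so Lemma~\ref{lem.walls}(b) applies to any $j\leq d-1$ facets.
For each of them, Lemma~\ref{lem.walls}(a) places an open subset of $(gx-y)^\perp$ or $(x-gy)^\perp$ in $B(x,y)$.
This gives
\begin{equation}
\label{eq.facet}
(g-\id)a\in\R\big((g-\id)p\pm\epsilon(g+\id)w\big),
\end{equation}
where the sign is that of $\langle w,z'\rangle$.
Take $w$ generic.
If $g$ has a nonzero fixed vector, then projecting \eqref{eq.facet} onto its fixed space gives $ga=a$.
Otherwise, \eqref{eq.facet} reads
\begin{equation}
\label{eq.cayley}
a\in\R(p\pm\epsilon J_gw),\qquad J_g:=(g-\id)^{-1}(g+\id).
\end{equation}
Here, $J_g$ is skew-symmetric, it determines $g$, and $J_{g^{-1}}=-J_g$.

\textbf{Case 1:} Every facet element has a nonzero fixed vector.
Each fixed space has codimension at least $2$, and so $V^H$ is the intersection of at most $d-1$ of them.
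Using these facets, we obtain $a\in V^H$.

\textbf{Case 2:} Some facet element $g$ has no nonzero fixed vector.
Then $W$ is trivial, since $H$ fixes the sum of the inward unit normals of the chamber.
Suppose first that there is a facet element $h\notin\{g,g^{-1}\}$, and use both facets.
If $h$ has a nonzero fixed vector, then $ha=a$, which together with \eqref{eq.cayley} and $hp\neq p$ gives $a=0$ for small $\epsilon$.
Otherwise, $J_g\pm J_h$ are nonzero skew-symmetric matrices, and so they have rank at least $2$ and send a generic $w$ outside of $\R p$.
The two lines in \eqref{eq.cayley} then differ for small $\epsilon$, and again $a=0$.

Finally, suppose $g$ and $g^{-1}$ are the only facet elements.
Then $C_p$ contains a subspace $L$ of codimension at most $2$.
This subspace is orthogonal to all differences of points of $[p]$, and hence to $[p]$, whose mean is zero.
Since $p$ is generic, the minimal polynomial of $g$ has degree at most $2$.
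As $G\neq\{\pm\id\}$, it follows that $g$ is multiplication by a nonreal scalar for a complex structure on $V$, and $L=(\mathbb{C}p)^\perp\neq0$.
For generic $w$, the functionals $\langle w,z\rangle$ and $\langle w,g^{-1}z\rangle$ are independent on $L$.
Both $C_p$ and its facets are invariant under translation by $L$, and so $w^\perp$ meets the interior of $C_p$ and both signs occur in \eqref{eq.cayley}.
Since $J_gw\notin\R p$, we conclude that $a=0$.
\end{proof}

Together with Lemma~\ref{lem.ell}(a), this proves Corollary~\ref{cor.finite}.

\section{Necessity for compact groups}
\label{sec.compact}

\textbf{Throughout this section, $G$ is neither polar nor defective.}
The following result completes the proof of Theorem~\ref{thm.main}, by way of Lemma~\ref{lem.criterion}.

\begin{theorem}
\label{thm.compact}
There are principal points $x$ and $y$ in different orbits with $\dim D(x,y)\leq\ell+1$.
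\end{theorem}

\subsection{Flat directions}

Put $T:=\g p$.
For $z\in N$, define linear maps $S_z\colon T\to T$ and $A_z\colon T\to N$ by
\[
Xz=S_z(Xp)+A_z(Xp)\qquad\forall X\in\g.
\]
These are well defined because the stabilizer of $p$ fixes $N$.
Since $\g$ consists of skew-symmetric matrices, $S_z$ is symmetric and $A_z^\top u=-A_u^\top z$.
Also, $S_p=\id$ and $A_p=0$, and the Hessian of $\langle\cdot,z\rangle$ on $[p]$ at $p$ is $-S_z$.
Being nondefective is an open condition, and so we may take the generic point $p$ so that $\det S_z$ does not vanish identically on $N\cap p^\perp$.
Define
\[
N_0:=\{a\in N:A_a=0\},\qquad N_1:=\{a\in N_0:S_aA_z^\top=0\text{ for all }z\in N\}.
\]
If $A$ vanished, then $N$ would meet every orbit orthogonally.
Thus $A\neq0$, and by skew-symmetry, $N_0$ has codimension at least $2$ in $N$.
The same holds for the analogous space $N_0(z)\leq N_z$ at any principal point $z$.
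Since $p\in N_0\setminus N_1$, we have $\dim N_1\leq c-3$.
For $a\in N_0$, the identity $\langle[X,X']a,z\rangle=0$ shows that $S_a$ commutes with every $S_z$.

If $S_z$ is invertible, then the critical point $p$ persists under perturbations of $(p,z)$.
Let $\kappa(x,z)$ denote the resulting analytic critical value.
It is locally $G$-invariant in each argument, and it equals $k$ when $z$ is in the interior of $C_p$.
For $a\in N_0$ and small $t$, the point $p':=p+ta$ also has normal space $N$.
Expanding $\langle e^X(p'+\epsilon w),z\rangle$ for $X$ in a fixed complement of the stabilizer algebra gives
\begin{equation}
\label{eq.expansion}
\kappa(p'+\epsilon w,z)=\langle p'+\epsilon w,z\rangle-\frac{\epsilon^2}{2}\langle A_z^\top w,Yp\rangle+\epsilon^3\Big(\frac16\langle Y^3p',z\rangle+\frac12\langle Y^2w,z\rangle\Big)+O(\epsilon^4),
\end{equation}
where $Y$ is the member of this complement with $Yp=-(S_{p'}S_z)^{-1}A_z^\top w$.
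In particular, for $v,w\in N$ and $a\in N_0$, the following are rational functions of $z\in N$:
\[
Q(v,w):=\partial_v\partial_w\kappa(p,z)=\langle A_z^\top v,S_z^{-1}A_z^\top w\rangle,
\qquad
R(a,w):=\partial_a\partial_w^3\kappa(p,z).
\]

Call a locally invariant analytic function $f$ \textbf{flat} if its Hessian kills $N_z$ at each principal point $z$ of its domain.
A line $z+t\zeta$ with $\zeta\in N_z$ remains orthogonal to the orbits, and so $\nabla f$ is constant along it.
Also, the Hessian of $f$ sends $Xz$ to $X\nabla f(z)$, and so by symmetry, $\nabla f(z)\in N_0(z)$.

\begin{lemma}
\label{lem.flat}
Take $a\in N_1$, and put $f_a:=\partial_a\kappa(p,\cdot)$.
Then $f_a$ is flat, and $\nabla f_a=a$ on $N$.
Furthermore, near each $z\in C_p$ with $S_z$ invertible, we have $\partial_a\kappa(x,\cdot)=f_a$ for all $x\in N$ near $p$.
In particular, $R(a,w)=0$.
\end{lemma}

\begin{proof}
We have $f_a(z)=\langle ga,z\rangle$, where $gp$ is the critical point.
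Since $\g a\perp N$, the variation of $g$ does not contribute at $z\in N$, and so $\nabla f_a(z)=a$.
Write $\zeta\in N_z$ as a member of $N$ plus some $Xz$, and put $\xi:=Xp$.
Then the derivative of $\nabla f_a$ along $\zeta$ is $Xa=S_a\xi$.
The condition $\zeta\perp\g z$ says that $S_z^2\xi$ lies in the range of $A_z^\top$.
Since $S_a$ kills this range and commutes with $S_z$, we get $S_a\xi=0$.

Next, take $x\in N$ and $z\in V$ near $p$, and select $gz\in C_x$.
By flatness and homogeneity, $f_a(z)=\langle\nabla f_a(x),gz\rangle=\langle a,gz\rangle=\partial_a\kappa(x,z)$.
This identity continues analytically along segments in $C_p$.
\end{proof}

\subsection{Focal sheets}

Note that $S_{z+tp}=S_z+t\id$.
Fix a connected open set $U\subseteq N$, invariant under translation by $\R p$, on which the eigenvalues of $S_z$ have constant multiplicities.
Each eigenvalue is then an analytic function $\lambda$ on $U$ with $d\lambda(p)=1$, and we call the hypersurface $F:=\{\lambda=0\}$ a \textbf{sheet}.
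For $z\in F$, put
\[
K_z:=\ker S_z,\qquad M_z:=A_zK_z=N\cap\g z,\qquad E_F:=\operatorname{span}\bigcup_{z\in F}M_z\leq N\cap p^\perp.
\]
We shrink $U$ so that $\dim M_z$ is constant on each sheet, and we call $F$ \textbf{active} if $M_z\neq0$.
For $z\in U$, the range of $A_z^\top$ lies in the sum of the eigenspaces that belong to active sheets.
Consequently,
\begin{equation}
\label{eq.detect}
\begin{aligned}
v\in N_0&\quad\text{if $v\perp E_F$ for every active $F$,}\\
a\in N_1&\quad\text{if $a\in N_0$ and $S_aK_z=0$ on every active $F$.}
\end{aligned}
\end{equation}

The dichotomy in the next lemma is classical for conjugate loci and focal sets~\cite{Warner,CR}.
We prove the version that we need in Appendix~\ref{app.sheets}.

\begin{lemma}
\label{lem.sheets}
After shrinking $U$, every active sheet $F$ consists of principal points $z$ with $\langle p,z\rangle\neq0$.
For $a\in N_0$, the map $S_a$ acts on $K_z$ as the scalar $d\lambda(a)$, which is independent of $z\in F$.
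Furthermore, one of the following holds:
\begin{itemize}
\item[(a)]
$F$ is a \textbf{fold}: $K_z$ is spanned by a unit vector $\xi(z)$, and $\nu(z):=A_z\xi(z)$ satisfies $d\lambda(\nu)\neq0$.
\item[(b)]
$F$ is \textbf{collapsed}: it is foliated by leaves with tangent spaces $M_z$, and each leaf is an open piece of a round sphere that lies in a single orbit.
\end{itemize}
\end{lemma}

We say a fold is \textbf{full} if $E_F=N\cap p^\perp$.
The next two lemmas are the heart of the matter.
The first is proved in Appendix~\ref{app.poles}, and it is where nondefectivity is used.

\begin{lemma}
\label{lem.poles}
Suppose $F$ is active and is not a full fold.
For all $w$ in a nonempty open subset of $N$, the following hold for every $v\in N$ and $a\in N_0$:
\begin{itemize}
\item[(a)]
If $Q(v,w)+R(a,w)$ is linear on $w^\perp$, then $S_aK_z=0$ on $F$.
\item[(b)]
If $Q(v,w)$ is linear on $w^\perp$, then $v\perp E_F$.
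\end{itemize}
\end{lemma}

Part~(b) can fail for a full fold, as it does for the circle actions in Example~\ref{ex.compact}(b).
In Appendix~\ref{app.fold}, we treat this case by continuing the bisector into the complex domain.

\begin{lemma}
\label{lem.fold}
If there is a full fold, then $\dim D(p+\epsilon w,p)=1$ for some $w\in N$ and $\epsilon>0$.
\end{lemma}

\subsection{From flat directions to linear functions}

At a wall point, each $a\in N_1$ determines two flat germs $f_a^i:=\partial_a\kappa^i(p,\cdot)$.
Let $N_2$ be the subspace of all $a\in N_1$ for which $f_a^1=f_a^2$ at every wall point.
The following is proved in Appendix~\ref{app.glue}.

\begin{lemma}
\label{lem.glue}
It holds that $\dim N_2\leq\ell$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.compact}]
By Lemma~\ref{lem.fold}, we may assume there is no full fold.
Linearity on $w^\perp$ is a system of linear equations in $(v,a)$ whose coefficients are rational in $w$.
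Hence, the conclusions of Lemma~\ref{lem.poles} hold for generic $w$, and for all active sheets at once.
Combining with \eqref{eq.detect} and Lemma~\ref{lem.flat}, we find that for generic $w$,
\begin{equation}
\label{eq.independent}
Q(v,w)+R(a,w)\text{ is linear on }w^\perp\quad\Longrightarrow\quad a\in N_1\text{ and }v\in N_0.
\end{equation}

Suppose in addition that $w^\perp$ meets the interior of $C_p$, and take $x$ and $y$ as in \eqref{eq.pair}.
In the interior of $C_p$, the bisector is the zero set of
\[
\frac{\kappa(p+\epsilon w,z)-\kappa(p-\epsilon w,z)}{2\epsilon}=\partial_w\kappa(p,z)+\frac{\epsilon^2}{6}\partial_w^3\kappa(p,z)+O(\epsilon^4),
\]
which converges to $w^\perp$ as $\epsilon\to0$.
We differentiate this function with respect to $p$ and $w$.
Moving $w$ along $w'\in w^\perp$ gives $\langle w',z\rangle+O(\epsilon^2)$.
Moving $p$ along $v\in N\cap N_0^\perp$ gives $Q(v,w)+O(\epsilon^2)$.
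Moving $p$ along $6\epsilon^{-2}a$ with $a\in N_0\cap N_1^\perp$ gives $R(a,w)+O(\epsilon^2)$, since $Q(a,w)=0$.
By \eqref{eq.independent}, the limiting functions span a space of dimension $2c-1-\dim N_1$ on $w^\perp$, and hence on any open subset of it.
Therefore, for small $\epsilon$, this part of the bisector imposes at least that many conditions on $(u,v)$.
These conditions are satisfied by $(x,y)$ and, by Lemma~\ref{lem.flat}, by $(a,a)$ for each $a\in N_1$.
It follows that
\[
D(x,y)\leq\R(x,y)\oplus\{(a,a):a\in N_1\}.
\]

Next, select $j\leq\dim N_1\leq c-3$ wall points at which the conditions $f_a^1=f_a^2$ cut out $N_2$, and take $w$ as in Lemma~\ref{lem.walls}(b).
If $(a,a)\in D(x,y)$, then Lemmas~\ref{lem.walls}(a) and~\ref{lem.flat} show that near each of these wall points, $f_a^1-f_a^2$ vanishes on a hypersurface contained in $B(x,y)$.
The normal to this hypersurface at $z$ is $gx-hy$, where $gx,hy\in N_z$ are the maximizers.

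We claim that this normal does not always lie in $N_0(z)$.
Indeed, the triples $(x',y',z)$ with $z$ principal, $x',y'\in N_z$, and $x'-y'\in N_0(z)$ form a set of dimension at most $d+2c-2$.
For a generic pair of orbits $([x'],[y'])$, the corresponding $z$ thus form a set of dimension at most $d-2$.
The pairs \eqref{eq.pair} sweep out an open set of pairs of orbits as $p$ and $\epsilon w$ vary, and so we may assume that ours is generic.
This proves the claim.

The gradient of the flat function $f_a^1-f_a^2$ is normal to the hypersurface and lies in $N_0(z)$, and so it vanishes at some point.
By flatness and analyticity, $f_a^1=f_a^2$.
Thus $a\in N_2$, and the result follows from Lemma~\ref{lem.glue}.
\end{proof}

\section{Discussion}

We determined the generic injectivity threshold for all groups except the defective ones, for which we only have the upper bound $2c-\ell$.
The obstruction is visible in Appendix~\ref{app.poles}.
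For such a group, the leaves of a sheet can be great spheres, and a hyperplane cannot cut a small cap from a great sphere.
This is the geometry behind the two templates that are saved in complex phase retrieval.
It would be interesting to classify the defective groups and to decide which of them save templates.

We also note that special templates can do much better than generic ones.
Vinzant~\cite{Vinzant} found the first instance of this in phase retrieval, and Corollary~\ref{cor.finite} exhibits a gap of nearly a factor of two.
Let $W\leq\operatorname{O}(d)$ be a finite reflection group with $V^W=0$ and $d\geq3$, and put $G:=W\cap\operatorname{SO}(d)$.
Then $\tau(G)=2d$.
However, $d$ templates on the extreme rays of a chamber determine the $W$-orbit of the input, and one template inside the chamber then determines its $G$-orbit.
The minimum size of an injective max filter bank remains unknown for general $G$.

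\appendix

\section{Proof of Lemma~\ref{lem.sheets}}
\label{app.sheets}

Consider the pairs $(x,z)$ with $x\in N_z$ and $z$ nonprincipal.
Counting over orbit types shows that they form a set of dimension at most $d+c-1$.
If $N_x\cap\g z\neq0$, then $z$ is a degenerate critical point of $\langle x,\cdot\rangle$ on $[z]$.
This is a proper algebraic condition on $x\in N_z$, since it fails for $x=z$.
Such pairs thus form a set of dimension at most $d+c-2$.
Since $p$ is generic, a generic point of an active sheet is principal.
In particular, $A_z$ is injective on $K_z$, say of dimension $r$.
Also, no sheet lies in $p^\perp$ by our choice of $p$.

Since $\lambda$ has constant multiplicity, we have
\begin{equation}
\label{eq.perturb}
\langle S_\zeta\xi',\xi''\rangle=d\lambda(\zeta)\langle\xi',\xi''\rangle\qquad\forall\zeta\in N,\ \xi',\xi''\in K_z.
\end{equation}
For $a\in N_0$, the map $S_a$ preserves $K_z$, and so it acts there as $d\lambda(a)$.
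This scalar is an eigenvalue of the fixed matrix $S_a$, and so it is constant on $F$.

Take $\xi=Xp$, $\xi'=X'p$ and $\xi''$ in $K_z$.
Then $Xz,X'z\in N$, and $\langle[X,X']z,\xi''\rangle=0$ since $S_z\xi''=0$.
By \eqref{eq.perturb}, this says that
\[
d\lambda(Xz)\langle\xi',\xi''\rangle=d\lambda(X'z)\langle\xi,\xi''\rangle.
\]
If $r\geq2$, then taking $\xi'=\xi''\perp\xi$ gives $d\lambda(M_z)=0$.
After shrinking $U$, either $F$ is a fold or $M_z$ is tangent to $F$ everywhere.
In the latter case, $F\to V/G$ has constant rank with kernel $M_z$, and its fibers are the desired leaves.

It remains to show that the leaf $L$ through $z$ is round.
It is a manifold of critical points of $\langle p,\cdot\rangle$ on $[z]$.
Since $p$ is generic, $L$ persists as $p$ moves within the set $F'\subseteq N_z$ of nearby points for which $z$ remains on the sheet.
This set is a hypersurface of $N_z$, since replacing $p$ by $p+tz$ adds a definite form to the Hessian.
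The critical value is constant along each of these leaves.
Differentiating shows that $\langle\dot p,\cdot\rangle$ is constant on $L$ for every $\dot p\in T_pF'$, and the same holds for $\dot p\in T$ since $L\subseteq N$.
As $T\cap N_z=K_z$, these vectors span a space of dimension at least $(c-1)+(d-c)-r$.
Thus, the $r$-manifold $L$ lies in an affine space of dimension at most $r+1$.
It also lies on a sphere about the origin, and the result follows.

\section{Proof of Lemma~\ref{lem.poles}}
\label{app.poles}

Let $\Pi$ be the projection onto the $\lambda$-eigenspace of $S_z$.
Near $F$, we have
\begin{equation}
\label{eq.residue}
Q(v,w)=\lambda^{-1}\langle\Pi A_z^\top v,\Pi A_z^\top w\rangle+O(1).
\end{equation}
On $F$, the residue is a positive definite pairing between the restrictions of $\langle v,\cdot\rangle$ and $\langle w,\cdot\rangle$ to $M_z$.
Put $p':=p+ta$ and $\sigma:=1+t\,d\lambda(a)$.
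We will show that
\begin{equation}
\label{eq.third}
\partial_w^3\kappa(p',z)=\lambda^{-m}\big(\sigma^{-2}\gamma_w(z)+O(\lambda)\big)
\end{equation}
with $m\geq2$, where $\gamma_w$ is independent of $t$ and the error is analytic in $t$.
The leading pole of $R(a,w)$ is then $-2\,d\lambda(a)\gamma_w\lambda^{-m}$.
For (a), it thus suffices to find a point where $w^\perp$ meets $F$ transversely and $\gamma_w\neq0$.

\subsection*{Folds}

In \eqref{eq.expansion}, we have $Yp=-\langle w,\nu\rangle(\sigma\lambda)^{-1}\xi+O(1)$.
If $Xp=\xi$ and $z\in F$, then \eqref{eq.perturb} gives
\[
\langle X^3p',z\rangle=\langle Xp',X\nu\rangle=\sigma\,d\lambda(\nu).
\]
Thus, \eqref{eq.third} holds with $m=3$ and $\gamma_w=-d\lambda(\nu)\langle w,\nu\rangle^3$.

Since $F$ is not full, there are $z_1,\ldots,z_j\in F$ with $j\leq c-2$ such that the $\nu(z_i)$ form a basis of $E_F$.
A hyperplane through $p,z_1,\ldots,z_j$ is transverse to $F$, since $d\lambda(p)=1$.
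The vectors $\nu(z)$ and $z$ are independent, being nonzero and orthogonal.
As in Lemma~\ref{lem.walls}(b), it follows that for a generic nearby hyperplane $w^\perp$, we may perturb the $z_i$ so that $\langle w,z_i\rangle=0\neq\langle w,\nu(z_i)\rangle$.
This gives (a).
In the setting of (b), the residue $\langle v,\nu\rangle\langle w,\nu\rangle$ in \eqref{eq.residue} vanishes at each $z_i$, and so $v\perp E_F$.

\subsection*{Collapsed sheets}

Given $z_0\in F$, select $g(s)\in G$ analytically with $g(0)=\id$ so that $g(s)^{-1}z_0$ parameterizes the leaf through $z_0$.
Then $g(s)p'$ sweeps out a manifold of critical points of $\langle\cdot,z_0\rangle$ on $[p']$, and the Hessian is nondegenerate in the normal directions.
Put $z=z_0+\lambda p$ and $\epsilon=\lambda e$, so that
\[
\langle g(p'+\epsilon w),z\rangle=\langle gp',z_0\rangle+\lambda\big(\langle gp',p\rangle+e\langle gw,z_0\rangle\big)+O(\lambda^2).
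\]
Eliminating the normal directions by the implicit function theorem gives
\[
\kappa(p'+\lambda ew,z)=\langle p',z_0\rangle+\lambda\big(\Psi(e)+O(\lambda)\big)
\]
with an analytic error, where $\Psi(e)$ is the critical value near $s=0$ of $\langle g(s)p',p\rangle+e\,\beta(s)$ and $\beta(s):=\langle w,g(s)^{-1}z_0\rangle$.
By Lemma~\ref{lem.sheets}, the derivative of $g(s)a$ is $d\lambda(a)$ times that of $g(s)p$.
Hence $\langle g(s)p',p\rangle$ equals $\sigma\alpha(s)$ up to a constant, where $\alpha(s):=\langle g(s)p,p\rangle$.
Choose the coordinates $s$ so that
\[
\alpha(s)=\alpha(0)-\tfrac12\|s\|^2+\alpha_3(s)+\cdots,\qquad\beta(s)=\beta(0)+\langle\beta_1,s\rangle+\beta_2(s)+\cdots,
\]
with $\alpha_3$ cubic and $\beta_2$ quadratic.
Differentiating three times in $e$ gives \eqref{eq.third} with $m=2$ and
\[
\gamma_w(z_0)=6\big(\beta_2(\beta_1)+\alpha_3(\beta_1)\big).
\]

Now fix $z_*\in F$, and let $o$ be the center of the sphere that contains its leaf.
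Since $\langle p,\cdot\rangle$ is constant on the leaf, we have $\langle p,z_*-o\rangle=0\neq\langle p,z_*\rangle$.
Thus, $z_*-o$ and $z_*$ are independent, and both are orthogonal to $M_{z_*}$.
Select $w_*\in N$ orthogonal to $z_*$ and $M_{z_*}$ with $\langle w_*,z_*-o\rangle>0$.
On the leaf, $\langle w_*,\cdot\rangle$ has a nondegenerate maximum at $z_*$ with value $0$.
For an open set of $w$ near $w_*$, there is then an open set of leaves that meet $\{\langle w,\cdot\rangle\geq0\}$ in a small cap.
On the boundary of such a cap, $\beta_1$ is small and nonzero, while $\beta_2$ is close to a fixed negative definite form.
At these points, $w^\perp$ is transverse to $F$ and $\gamma_w\neq0$, which gives (a).

For (b), the residue in \eqref{eq.residue} vanishes on the boundary of each cap.
Consider a maximizer or minimizer of $\langle v,\cdot\rangle$ over the closed cap.
If it lies on the boundary, then the restriction of $v$ to $M_z$ is a multiple of that of $w$, and this multiple is zero since the residue vanishes.
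Thus, both extrema are critical points of $\langle v,\cdot\rangle$ on the sphere.
A nonconstant linear function on a round sphere has only two critical points, and they are antipodal.
Since the cap is small, $\langle v,\cdot\rangle$ is constant on the leaf.
Then $v\perp M_z$ on an open subset of $F$, and so $v\perp E_F$ by analyticity.

\section{Proof of Lemma~\ref{lem.fold}}
\label{app.fold}

Let $F$ be a full fold.
Select $z_2,\ldots,z_{c-2}\in F$ for which the $\nu(z_i)$ are independent.
Modulo their span, $\nu$ spans a plane.
We may therefore select $z_1\in F$ so that the $\nu(z_i)$ and the derivatives of $\nu|_F$ at $z_1$ together span $N\cap p^\perp$.
Perturbing a hyperplane through $p,z_1,\ldots,z_{c-2}$ as in Appendix~\ref{app.poles}, we may assume that $w^\perp$ meets the interior of $C_p$, that it meets $F$ transversely at each $z_i$, and that $\langle w,\nu(z_i)\rangle\neq0$.

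Put $x:=p+\epsilon w$.
For $(u,v)\in D(x,p)$, the function
\[
\varphi(z):=\partial_u\kappa(x,z)-\langle v,z\rangle
\quad\text{vanishes on the zero set of}\quad
\psi(z):=\kappa(x,z)-\langle p,z\rangle
\]
near $w^\perp$ in the interior of $C_p$.
We now complexify, with $\langle\cdot,\cdot\rangle$ extended bilinearly.
The complex hyperplane $w^\perp$ remains connected after removing $\{\det S_z=0\}$, and $\psi/\epsilon\to\langle w,\cdot\rangle$ locally uniformly off this set.
By analytic continuation, $\varphi$ vanishes on $\{\psi=0\}$ near any given point of $w^\perp$ with $\det S_z\neq0$, once $\epsilon$ is small.

\medskip
\noindent\textbf{Step 1: Continuing the bisector to the fold.}
Near $z_i$, use coordinates $(\lambda,\omega,s)$ on $N$, where $\omega:=\langle w,z\rangle$.
Extend $\xi(z)=X(z)p$ to $U$ as a unit $\lambda$-eigenvector.
In the function $Y\mapsto\langle e^Yx,z\rangle$, eliminate the directions orthogonal to $\xi(z)$, where the Hessian is invertible.
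What remains is a holomorphic function $h$ of the coordinate $t$ along $X(z)$, with
\[
h-\langle p,z\rangle=-\tfrac12\lambda t^2+\tfrac16\gamma t^3+\epsilon(\omega+bt)+O(t^4,\epsilon t^2,\epsilon^2).
\]
Here, $b:=-\langle w,\nu(z)\rangle$ is nonzero, and so is $\gamma$, which equals $d\lambda(\nu)$ on $F$.
The bisector is given by $\partial_th=0$ and $h=\langle p,z\rangle$.
Substitute $t=\rho e$ and $\epsilon=\rho e^2$, and divide these equations by $t$ and $\epsilon$, respectively:
\[
\lambda=(b+\tfrac12\gamma\rho)e+O(\rho e^2),\qquad
\omega=\tfrac12\lambda\rho-(b\rho+\tfrac16\gamma\rho^2)e+O(\rho e^2).
\]
Put $\rho_0:=-2b/\gamma$, and fix $\rho_1>|\rho_0|$.
By the implicit function theorem, these equations determine $(\lambda,\omega)$ as a holomorphic function of $(\rho,e,s)$ for $|\rho|\leq\rho_1$ and $|e|\leq e_0$, where $e_0$ is small.
For fixed $\epsilon$, this part of the bisector is therefore parameterized by $s$ and by the \textit{connected} annulus $\sqrt{\epsilon/\rho_1}\leq|e|\leq e_0$.
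Near $e=e_0$, it converges as $\epsilon\to0$ to a part of $w^\perp$ on which $\det S_z\neq0$.
Hence $\varphi=\langle e^Yu-v,z\rangle$ vanishes on all of it.

For each $s$, Rouch\'e's theorem gives two points $z^\pm$ in this family with $\lambda=0$.
They satisfy
\[
\rho\to\rho_0,\qquad e\sim\pm\sqrt{\epsilon/\rho_0},\qquad\omega\sim-\tfrac23b\rho_0e.
\]
In particular, $z^+\neq z^-$, and both converge to the point with coordinates $(0,0,s)$.

\medskip
\noindent\textbf{Step 2: The constraint on $v$.}
At $z^\pm$, we have $\partial_t^2h\sim\gamma t\neq0$, and so the corresponding branch of $\kappa(x,\cdot)$ is holomorphic there.
Also, $\partial_\omega\psi\sim\epsilon\neq0$, and so $\{\psi=0\}$ is smooth.
The vector $\nu(z^\pm)$ lies in $N$ and is tangent to the complexified orbit of $z^\pm$.
Differentiation along it kills the invariant functions $\kappa(x,\cdot)$ and $\partial_u\kappa(x,\cdot)$, as well as $\langle p,\cdot\rangle$.
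Thus, it is tangent to $\{\psi=0\}$, and differentiating $\varphi$ along it gives $\langle v,\nu(z^\pm)\rangle=0$.

Suppose that for arbitrarily small $\epsilon$, some member of $D(x,p)$ has $v\notin\R p$.
Subtracting a multiple of $(x,p)$ and rescaling, we may take $v$ to be a unit vector in $p^\perp$.
Pass to a subsequential limit.
The two zeros $z^\pm$ merge, and so for the limit $v$, the function $\langle v,\nu\rangle$ on $F$ vanishes to second order along $F\cap w^\perp$ near each $z_i$.
By our choice of the $z_i$, this forces $v=0$, a contradiction.

\medskip
\noindent\textbf{Step 3: The constraint on $u$.}
It remains to rule out $(u,0)\in D(x,p)$ with $u\neq0$ for arbitrarily small $\epsilon$.
Write $u=\mu w+\epsilon u'$ with $u'\in w^\perp$ and $|\mu|+\|u'\|=1$.
On the bisector, $\langle w,z\rangle=-\frac{\epsilon}{2}Q(w,w)+O(\epsilon^2)$, and so
\[
0=\partial_u\kappa(x,z)=\epsilon\big(\tfrac{\mu}{2}Q(w,w)+\langle u',z\rangle\big)+O(\epsilon^2).
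\]
In the limit, $\frac{\mu}{2}Q(w,w)+\langle u',\cdot\rangle$ vanishes on $w^\perp$.
By \eqref{eq.residue}, $Q(w,w)$ has a pole at $z_1$.
Then $\mu=0$ and $u'=0$, a contradiction.

\section{Proof of Lemma~\ref{lem.glue}}
\label{app.glue}

Take $a\in N_2$.
Let $\Omega$ be the union of the $G$-translates of the interior of $C_p$, which is open and dense.
On $\Omega$, the function $f:=\partial_ak(p,\cdot)$ is flat, with $\nabla f(z)=ga$ and $f(z)=\langle ga,z\rangle$, where $gp$ is the maximizer.
We will show that $f$ extends to a member of $\mathcal{A}$.
This suffices since $a=\nabla f(p)$.

Let $Z$ be the set of principal points outside of $\Omega$.
Away from a closed invariant semialgebraic set $Z'$ of dimension at most $d-2$, the set $Z$ is an analytic hypersurface on which $k(p,\cdot)$ is analytic.
Take $z\in Z\setminus Z'$.
If the maximizer at $z$ is unique, then $\nabla f$ extends continuously to $z$.
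Otherwise, every maximizer projects onto $T_zZ$ as the gradient of $k(p,\cdot)|_Z$.
The maximizers then lie on a line and on a sphere, and so there are exactly two, say $p$ and $gp$ after translating $z$.
Their difference is normal to $Z$.

We claim that both are nondegenerate.
Suppose $Xp\neq0$ lies in the kernel of the Hessian at $p$, and let $z(s)$ be an analytic curve in $Z$ with $z(0)=z$.
Then
\[
O(s^2)=k(p,z(s))-\langle p,z(s)\rangle\geq\langle e^{tX}p-p,z(s)\rangle=ts\langle Xp,\dot z(0)\rangle+O(|t|^3+t^2|s|+|t|s^2).
\]
Taking $t=\pm|s|^{2/3}$ shows that $Xp$ is normal to $Z$, and hence parallel to $p-gp$.
This is impossible since $\langle Xp,p\rangle=0<\langle p-gp,p\rangle$.
The same argument applies to $gp$.
Thus $z$ is a wall point, and $f$ is analytic across $z$ because $a\in N_2$.

Overall, $\nabla f$ extends continuously to all principal points outside of $Z'$.
For generic $x$ and generic $z\in C_x$, the segment from $x$ to $z$ consists of principal points and is orthogonal to the orbits.
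By counting dimensions in the space of geodesics of the principal part of $V/G$, it misses $Z'$ and meets $Z$ in finitely many points.
Then $\nabla f$ is constant along the segment, and so
\[
f(z)=\langle\nabla f(x),z\rangle,\qquad|f(z)-f(x)|\leq\|a\|\cdot\|z-x\|.
\]
It follows that $f$ extends to a Lipschitz function on $V/G$ that is linear on $C_x$ for generic $x$.
Finally, given any principal $x$, take generic points $x_j\to x$ for which $\nabla f(x_j)$ converges.
Each interior point of $C_x$ is a limit of points of $C_{x_j}$, and so $f$ is linear on $C_x$ as well.

\begin{thebibliography}{WW}

\bibitem{AB}
M.\ M.\ Alexandrino, R.\ G.\ Bettiol,
Lie groups and geometric aspects of isometric actions,
Springer, 2015.

\bibitem{BCE}
R.\ Balan, P.\ Casazza, D.\ Edidin,
On signal reconstruction without phase,
Appl.\ Comput.\ Harmon.\ Anal.\ 20 (2006) 345--356.

\bibitem{BT2}
R.\ Balan, E.\ Tsoukanis,
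$G$-invariant representations using coorbits:\ Bi-Lipschitz properties,
arXiv:2308.11784

\bibitem{BT1}
R.\ Balan, E.\ Tsoukanis,
$G$-invariant representations using coorbits:\ Injectivity properties,
arXiv:2310.16365

\bibitem{BCR}
J.\ Bochnak, M.\ Coste, M.-F.\ Roy,
Real algebraic geometry,
Springer, 1998.

\bibitem{CIMP}
J.\ Cahill, J.\ W.\ Iverson, D.\ G.\ Mixon, D.\ Packer,
Group-invariant max filtering,
arXiv:2205.14039

\bibitem{CR}
T.\ E.\ Cecil, P.\ J.\ Ryan,
Geometry of hypersurfaces,
Springer, 2015.

\bibitem{CEHV}
A.\ Conca, D.\ Edidin, M.\ Hering, C.\ Vinzant,
An algebraic characterization of injectivity in phase retrieval,
Appl.\ Comput.\ Harmon.\ Anal.\ 38 (2015) 346--356.

\bibitem{DG}
N.\ Dym, S.\ J.\ Gortler,
Low dimensional invariant embeddings for universal geometric learning,
arXiv:2205.02956

\bibitem{Li}
Z.\ Li,
Resolution of Vinzant's conjecture on phase retrieval injectivity,
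arXiv:2606.17922

\bibitem{MP}
D.\ G.\ Mixon, D.\ Packer,
Max filtering with reflection groups,
arXiv:2212.05104

\bibitem{MQ}
D.\ G.\ Mixon, Y.\ Qaddura,
Injectivity, stability, and positive definiteness of max filtering,
arXiv:2212.11156

\bibitem{Qaddura}
Y.\ Qaddura,
A max filtering local stability theorem with application to weighted phase retrieval and cryo-EM,
arXiv:2403.14042

\bibitem{Terracini}
A.\ Terracini,
Sulle $V_k$ per cui la variet\`a degli $S_h$ $(h+1)$-seganti ha dimensione minore dell'ordinario,
Rend.\ Circ.\ Mat.\ Palermo 31 (1911) 392--396.

\bibitem{Vinzant}
C.\ Vinzant,
A small frame and a certificate of its injectivity,
SampTA 2015, 197--200.

\bibitem{Warner}
F.\ W.\ Warner,
The conjugate locus of a Riemannian manifold,
Amer.\ J.\ Math.\ 87 (1965) 575--604.

\end{thebibliography}
\end{document}
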